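\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Existence, Uniqueness and Relaxation]{Sharp Existence, Uniqueness and Relaxation for a Degenerate Diffusion from Plasma-Wave Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

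\begin{document}

\begin{abstract}
We determine exactly when the degenerate problem $\partial_tu=\rho(x)u(\partial_x^2u+g)$ on the half-line, which comes from the quasilinear theory of plasma waves, has a weak solution. For arbitrary locally integrable $u_0\geq0$ and $g$, one exists if and only if $u_0$ vanishes almost everywhere outside the open set where $\log u_0$ is locally integrable. This extends an existence theorem of Porteous, Gamba and Huang. It also corrects that theorem, whose hypotheses admit data with no solution. Weak solutions with nonzero data are never unique, but under mild integrability conditions a logarithmic inequality selects exactly one. The same selection gives a global well-posedness theory for the one-dimensional particle--wave system, in which the initial particle distribution is any finite measure and the initial spectrum is chosen independently of it. The solution is unique and nonnegative, and it is the limit of the solutions with a vanishing background of wave noise. It converges to the quasilinear plateau, at the optimal rate $1/t$ in $L^2$ when a logarithmic integral of the initial spectrum is finite.
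\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the degenerate parabolic problem~\eqref{eq:scalar} below and the plasma model behind it. We recall the model and the earlier work before stating the results. Quasilinear theory~\cite{DP,VVS} describes how an electron distribution $f(t,p)$ and the energy spectrum $W(t,k)$ of the waves it excites act on each other. In one dimension, with the dispersion relation $\omega(k)=(1+\lambda^2k^2)^{1/2}$ and $\lambda\geq0$, it reads
\begin{equation}\label{eq:physical}
\begin{split}
\partial_tf&=\partial_p\Bigl(\Bigl[\int W\,\delta_0(\omega(k)-pk)\,dk\Bigr]\partial_pf\Bigr),\\
\partial_tW&=\Bigl[\int p\,\partial_pf\,\delta_0(\omega(k)-pk)\,dp\Bigr]W.
\end{split}
\end{equation}
Well-posedness of this system is recorded as an open problem in~\cite{HG,PGH}.

\medskip\noindent
Each momentum $p>\lambda$ resonates with the single wavenumber $k=(p^2-\lambda^2)^{-1/2}$. In the variables $x=p-\lambda\in\Omega:=(0,\infty)$ and $u=k^3W$, the system becomes
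\begin{equation}\label{eq:system}
\partial_tf=\partial_x(\rho u\,\partial_xf),\qquad \partial_tu=\rho u\,\partial_xf,\qquad \rho(x):=(x+\lambda)(x^2+2\lambda x)^{1/2};
\end{equation}
see~\cite{IR,HG,PGH}. We always work with this form. Since $f-\partial_xu$ does not depend on time, setting $g=\partial_x(f_0-\partial_xu_0)$ leads to the scalar problem
\begin{equation}\label{eq:scalar}
\partial_tu=\rho u\,(\partial_x^2u+g),\qquad u(t,0)=0,\qquad u(0,\cdot)=u_0.
\end{equation}

\medskip\noindent
The model equation $\partial_tu=u\Delta u$ with continuous data was studied by Ughi~\cite{Ughi}, Dal Passo and Luckhaus~\cite{DPL}, and Bertsch, Dal Passo and Ughi~\cite{BU,BDPU}. Several ideas used below come from this literature: testing with $1/u$, producing nonuniqueness by inserting zeros, and singling out the limit of the solutions with data $u_0+\eps$. Dunlap and Graham~\cite{DG} prove uniqueness for the one-dimensional model equation when $\partial_x^2u\in L^1_tL^\infty_x$.

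\medskip\noindent
For the plasma problem, Huang and Gamba~\cite{HG} construct weak solutions from smooth data with compactly supported spectrum. When the spectrum occupies one band, they show by a relative-entropy argument that these solutions converge to an equilibrium given by a least concave majorant. They obtain neither uniqueness nor a rate. Porteous, Gamba and Huang~\cite{PGH} treat rough $u_0$ under the assumption $\rho g\in L^\infty$, prove smoothing, and leave uniqueness open. In terms of the system, their assumption makes $f_0-\partial_xu_0$ locally Lipschitz, so every singularity of the particle distribution must be matched by one in the spectrum.

\medskip\noindent
We give a necessary and sufficient condition for~\eqref{eq:scalar} to have a weak solution, assuming only that $u_0$ and $g$ are locally integrable (Theorem~\ref{thm:existence}). We show that uniqueness fails for all nonzero data and is restored by one inequality (Theorem~\ref{thm:selection}). We then prove existence, uniqueness and stability for~\eqref{eq:system} with no relation imposed between $f_0$ and $u_0$ (Theorem~\ref{thm:system}), and convergence to the plateau with the optimal rate (Theorem~\ref{thm:relaxation}).

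\medskip\noindent
Two restrictions remain for the system. The initial spectrum must have one-sided limits, and when $\lambda=0$ it must be bounded near $x=0$. Uniqueness holds within a selected class, and Subsection~\ref{ss:special} shows that a selection is unavoidable even among nonnegative conservative solutions.

\subsection{Notation}
We write $Q_T=(0,T)\times\Omega$ and $d\nu=dx/\rho$. Integrals without a measure are Lebesgue integrals, and subscripts $t,x$ denote derivatives. The letter $D$ stands for a bounded open interval. For an open interval $I\subset\Omega$ we put $d_I(x)=\dist(x,\mathbb R\setminus I)$.

A function $\Phi$ on $\Omega$ is \emph{regulated} if it has finite one-sided limits at every point of $\Omega$. Continuous functions and functions in $BV_\loc$ are examples. We take regulated functions to be right-continuous and set
\[
\Phi^*(x)=\max\{\Phi(x-),\Phi(x+)\}.
\]
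This function is upper semicontinuous and equals $\Phi$ outside a countable set. A continuous function that is at least $\Phi$ a.e.\ is at least $\Phi^*$ everywhere.

The \emph{core} of a nonnegative $u_0\in L^1_\loc(\Omega)$ is the open set
\[
O=\{x\in\Omega:\ \log u_0\text{ is integrable in a neighborhood of }x\}.
\]
The name is borrowed from work of Malman~\cite{Malman} in function theory.

\subsection{Main Results}

\begin{definition}\label{def:weak}
Let $0<T<\infty$ and $u_0,g\in L^1_\loc(\Omega)$ with $u_0\geq0$. A function $u\geq0$ is a \textbf{weak solution} of~\eqref{eq:scalar} on $Q_T$ if $uu_x\in L^2_\loc(Q_T)$ and the following hold for every $T'<T$. First, $u\in L^2(0,T';H^1(D))$ for all $D\Subset\Omega$. Second, $\int_0^{T'}u\,dt$ tends to $0$ as $x\to0$ and is $o(x)$ as $x\to\infty$. Third, for all $\varphi\in C_c^\infty([0,T)\times\Omega)$,
\begin{equation}\label{eq:weak}
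-\int_{Q_T}u\varphi_t\,d\nu\,dt+\int_{Q_T}\bigl(uu_x\varphi_x+u_x^2\varphi-gu\varphi\bigr)=\int_\Omega u_0\varphi(0,\cdot)\,d\nu.
\end{equation}
\end{definition}

Definition~1.1 of~\cite{PGH} uses the same identity and local gradient bound. It also requires $\partial_xu^2\in L^2(Q_T)$ and $u^2\in L^{3/2}(0,T;V)$, where $V$ is the closure of $C_c^\infty(\Omega)$ in the norm $\norm{y}_{L^{3/2}(d\nu)}+\norm{y_x}_{L^2}$. These conditions give $\int_0^Tu\,dt\leq Cx^{1/4}$, so every solution in the sense of~\cite{PGH} is a weak solution in our sense.

\begin{theorem}[Sharp Existence Criterion]\label{thm:existence}
Let $\lambda\geq0$, $T>0$ and $u_0,g\in L^1_\loc(\Omega)$ with $u_0\geq0$. Problem~\eqref{eq:scalar} has a weak solution on $Q_T$ if and only if
\begin{equation}\label{eq:criterion}
u_0=0\quad\text{a.e.\ on }\Omega\setminus O.
\end{equation}
If~\eqref{eq:criterion} holds and $u_0$ is not the zero function, there are uncountably many weak solutions.
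\end{theorem}

\begin{remark}[A Correction]\label{rmk:correction}
Let $g=0$ and let $u_0$ be the indicator of a closed nowhere dense subset of $[1,2]$ of positive measure. The core is empty, so there is no weak solution. These data satisfy the hypotheses of~\cite[Theorem~1.2]{PGH}, which is therefore false as stated. The difficulty is the strong convergence of gradients up to $t=0$ claimed in~\cite[Corollary~3.5]{PGH}: approximate solutions can lose the initial datum in an initial layer. Every regulated $u_0$ satisfies~\eqref{eq:criterion}, so the data with $f_0\geq0$ considered in~\cite{PGH} are not counterexamples.
\end{remark}

Dividing~\eqref{eq:scalar} by $u$ and integrating in time gives an identity for $\log u$. One half of that identity is our selection principle.

\begin{theorem}[Selection and Smoothing]\label{thm:selection}
In the setting of Theorem~\ref{thm:existence}, assume~\eqref{eq:criterion}, and assume that for some $M\geq0$
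\[
A:=\int_\Omega u_0\,d\nu<\infty,\qquad B:=\int_\Omega\sqrt x\,(g-M/\rho)_+<\infty.
\]
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is exactly one weak solution $u$ such that, for a.e.\ $t$, $\log u(t)\in L^1_\loc(O)$ and
\begin{equation}\label{eq:selection}
\log\frac{u(t)}{u_0}\geq\rho\Bigl(\partial_x^2\int_0^tu\,ds+tg\Bigr)\quad\text{in }\mc D'(O).
\end{equation}
It is global in time, and every weak solution $\tilde u$ satisfies $\int_0^t\tilde u\,ds\leq\int_0^tu\,ds$.
\item For $t>0$,
\begin{equation}\label{eq:estimates}
\begin{split}
\int u(t)\,d\nu+\frac12\int_0^t\norm{u_x}_{L^2}^2&\leq E(t):=e^{Mt}\bigl(A+\tfrac12tB^2\bigr),\\
\norm{u_x(t)}_{L^2}^2&\leq4\bigl(A/t+ME(t)+B^2\bigr).
\end{split}
\end{equation}
If $\rho g\leq M$ and $1\leq q<\infty$, then
\begin{equation}\label{eq:lq}
\int u(t)^q\,d\nu+q^2\int_0^t\!\!\int u^{q-1}u_x^2\leq e^{qMt}\int u_0^q\,d\nu.
\end{equation}
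If in addition $u_0\in L^3(d\nu)$, then $u$ is a solution in the sense of~\cite{PGH}. That class contains uncountably many other solutions unless $u_0=0$.
\item If $\rho g\geq-\theta$ with $\theta\geq0$, then $u_t\geq-u/K_\theta(t)$, where $K_\theta(t)=\int_0^te^{-\theta s}ds$. Moreover, locally in $(0,\infty)\times\Omega$, the solution is Lipschitz in $x$ and $\frac12$-H\"older in $t$.
\end{enumerate}
\end{theorem}

Thus the existence statement of~\cite{PGH} holds once~\eqref{eq:criterion} is added. It then needs neither a lower bound on $g$ nor the hypothesis $u_0\in L^\delta(d\nu)$, $\delta<1$, imposed there for $\lambda=0$. The one-sided bound in (iii) is that of~\cite[Proposition~1.5]{PGH}, proved here for the selected solution.

\medskip\noindent
We turn to the system. We call $(f_0,u_0)$ \emph{admissible} if $f_0$ is a finite nonnegative Borel measure on $\Omega$, and $u_0\geq0$ is regulated and, when $\lambda=0$, bounded near $x=0$. No growth condition is imposed at infinity. Put
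\[
m=f_0(\Omega),\qquad F_0(x)=f_0((0,x]),\qquad \Phi=F_0-u_0.
\]
The cumulative distribution of $f(t)$ should be $F=u+\Phi$. To a component $I=(a,b)$ of $O$ we attach the boundary values
\begin{equation}\label{eq:bv}
c_-=\begin{cases}0,&a=0,\\ \Phi^*(a),&a>0,\end{cases}\qquad
c_+=\begin{cases}\Phi^*(b),&\int^b(b-x)\abs{\log u_0}\,dx<\infty,\\ F_0(b-),&\text{otherwise},\end{cases}
\end{equation}
the second one only if $b<\infty$. At an endpoint that is not an atom of $f_0$, the boundary value is that of $F_0$, which expresses the absence of particle flux. In general,~\eqref{eq:bv} says how much of an atom at the endpoint enters $I$.

\begin{definition}\label{def:canonical}
A pair $(f,u)$ with $u\geq0$ is a \textbf{canonical solution} of~\eqref{eq:system} if $F=u+\Phi$ is bounded on $(0,\infty)\times\Omega$, $f=F_x$, and:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $u=0$ a.e.\ outside $O$, and $F\in L^2(0,T;H^1(D))$ for all $T>0$ and $D\Subset O$;
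\item for a.e.\ $t$, $\log u(t)\in L^1_\loc(O)$ and
\[
\log\frac{u(t)}{u_0}\geq\rho\,\partial_x\int_0^tf\,ds\quad\text{in }\mc D'(O),
\]
with equality on the open set $\{x\in O:F(t,x)>\Phi^*(x)\}$, which consists of the points near which $u(t)$ is bounded away from zero;
\item on each component of $O$ and for a.e.\ $t$, $F(t,a+)=c_-$, and $F(t,b-)=c_+$ if $b<\infty$.
\end{enumerate}
\end{definition}

A smooth solution that is positive on $O$ satisfies (b) with equality everywhere. Part (iii)(a) of the next theorem shows that all the choices above are forced if one adds a small background of waves and lets it vanish.

\begin{theorem}[Well-Posedness of the System]\label{thm:system}
For all $\lambda\geq0$ and all admissible data there is exactly one canonical solution. It has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every $t>0$, $f(t)$ is a nonnegative measure whose restriction to $O$ has a density in $L^2_\loc(O)$. As $t\to0$, $u(t)\to u_0$ and $F(t)\to F_0$ in $L^1_\loc(\Omega)$. The flux $u_t$ belongs to $L^1_\loc((0,\infty)\times\Omega)$, and $f_t=\partial_xu_t$. There is an open set $P$ on which $f_x\in L^2_\loc$ and $u_t=\rho uf_x$, and $u=u_t=0$ a.e.\ outside $P$.
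\item Suppose $\liminf_{x\to\infty}u_0=0$, as is the case when the wave energy $\int W_0\,dk=\int pu_0\,dx$ is finite. Then the mass $\int df$, the momentum $\int p\,df+\int u\,dx$ and the energy $\frac12\int p^2df+\int pu\,dx$ are conserved. The last two may be infinite.
\item Let $F^n$ correspond to admissible data $(f_0^n,u_0^n)$. Then $F^n\to F$ locally uniformly in $(0,\infty)\times O$ and in $L^1_\loc([0,\infty)\times\Omega)$ in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $f_0^n=f_0$ and $u_0^n=u_0+\eps_n$ with $\eps_n\downarrow0$;
\item $u_0$ is continuous and positive, $u_0^n\to u_0$ locally uniformly, and $f_0^n\to f_0$ against bounded continuous functions on $\Omega$.
\end{enumerate}
Two solutions with the same $u_0$ satisfy $\norm{\int_0^t(F-\tilde F)\,ds}_{L^\infty}\leq t\norm{F_0-\tilde F_0}_{L^\infty}$.
\end{enumerate}
\end{theorem}

To describe the limit as $t\to\infty$, fix a component $I=(a,b)$ of $O$. Let $L$ be the affine function with $L(a)=c_-$ and $L(b)=c_+$, or $L\equiv c_-$ if $b=\infty$. Let $\Gamma$ be the least concave majorant of $\max\{\Phi^*,L\}$ on $I$, and set $f_\infty=\Gamma'$ and $u_\infty=\Gamma-\Phi$. The density $f_\infty$ is nonincreasing and is constant on every interval where $\Gamma>\Phi^*$. These intervals are the plateaus. For smooth data on one band, this is the equilibrium found in~\cite{HG}.

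\begin{theorem}[Relaxation to the Plateau]\label{thm:relaxation}
For all admissible data and every component $I$ of $O$, the canonical solution satisfies $u(t)\to u_\infty$ locally uniformly in $I$ as $t\to\infty$. If
\[
\Lambda:=\int_I\sqrt{d_I}\,\Bigl(1+\log\Bigl(1+\frac m{u_0}\Bigr)\Bigr)d\nu<\infty,
\]
then for all $t>0$
\begin{equation}\label{eq:rate}
\norm{f(t)-f_\infty}_{L^2(I)}\leq\frac{3\Lambda}t,\qquad \abs{u(t)-u_\infty}\leq\frac{3\Lambda\sqrt{d_I}}t\quad\text{on }I.
\end{equation}
The order $1/t$ cannot be improved.
\end{theorem}

For example, $\Lambda$ is finite if $I\Subset\Omega$ and $u_0\geq c\exp(-d_I^{-s})$ on $I$ with $c>0$ and $s<3/2$. No smoothness or nondegeneracy of the equilibrium is required.

\subsection{Strategy of Proof}
We work with $w=\int_0^tF\,ds$, which formally solves
\begin{equation}\label{eq:w}
\rho\,w_{xx}=\log\frac{w_t-\Phi}{u_0}.
\end{equation}
The reaction now enters only through the undifferentiated obstacle $\Phi$, and there is no quadratic gradient term. On intervals compactly contained in the core,~\eqref{eq:w} is a gradient flow in $H^1_0$. It also obeys an elementary comparison principle. Section~\ref{sec:local} develops these facts, together with a family of entropy inequalities proved by the convexity method of Alt and Luckhaus~\cite{AL}. Section~\ref{sec:existence} shows that every weak solution is a subsolution of~\eqref{eq:w} and glues local solutions together. The one-sided bounds of Sections~\ref{sec:smoothing} and~\ref{sec:system} come from time rescaling, after B\'enilan and Crandall~\cite{BC}.

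\medskip\noindent
The relative entropy of Section~\ref{sec:relaxation} is the one used in~\cite{HG}. It is the standard Lyapunov functional for entropic gradient flows~\cite{ABB}, and by itself it gives the rate $t^{-1/2}$. We reach $1/t$ by combining it with a weighted $L^1$ contraction for $\log u$. A time-discrete form of the flow is the proximal method of Keith and Surowiec~\cite{KS} for the obstacle problem. Keith, Qin and Reyes Rivas~\cite{KQR} prove $H^1$ rates for that method when the iteration starts above its limit, whereas unstable waves start below theirs.

\section{Localized Problems}\label{sec:local}

In this section $u_0\in L^1_\loc(\Omega)$ is nonnegative, $\Phi$ is regulated, and $I\subset O$ is an open interval.

\subsection{Comparison}

\begin{definition}\label{def:log}
Let $w\in W^{1,1}(0,T;C(\overline D))$ for all $D\Subset I$. It is a \textbf{subsolution} if, for a.e.\ $t$,~\eqref{eq:w} holds with $\geq$ in distributions on the open set $\{w_t(t)>\Phi^*\}$. It is a \textbf{supersolution} if, for a.e.\ $t$, $w_t>\Phi$ a.e., the right side of~\eqref{eq:w} is locally integrable, and~\eqref{eq:w} holds with $\leq$ in $\mc D'(I)$.

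A function $F$ is a \textbf{logarithmic solution} on $I$ if $F\in L^2(0,T;H^1(D))$ for all $T>0$ and $D\Subset I$, and $w=\int_0^tF\,ds$ is both a subsolution and a supersolution. We then write $u=F-\Phi$.
\end{definition}

Equivalently, for a.e.\ $t$,
\begin{equation}\label{eq:defect}
w_{xx}(t)=\log\frac{u(t)}{u_0}\,\nu-\mu_t,
\end{equation}
where $\mu_t$ is a nonnegative Radon measure supported in $\{F(t)=\Phi^*\}$. We set $u(0)=u_0$ and $\mu_0=0$.

Let $\underline w$ be a subsolution, $\overline w$ a supersolution, and $z=\underline w-\overline w$. Near a point where $z_t>0$ we have $\underline w_t>\overline w_t\geq\Phi^*$, so both inequalities apply and give $z_{xx}\geq0$. Hence, for a.e.\ $t$,
\begin{equation}\label{eq:convex}
z(t,\cdot)\text{ is convex near every point where }z_t>0.
\end{equation}

\begin{lemma}[Comparison Principle]\label{lem:comparison}
With $z$ as above, suppose $z(0,\cdot)\leq0$. Suppose that $\sup_{t\leq T}z_+(t,x)$ tends to $0$ at each finite endpoint of $I$, and is $o(x)$ at infinity if $I$ is unbounded. Then $z\leq0$.
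\end{lemma}

\begin{proof}
Let $Z=z+\eps(e^{-x}-x)$. Then $Z(0,\cdot)\leq\eps$, and $Z\leq2\eps$ outside some $D\Subset I$. The function $\psi(t)=\max_{\overline D}Z(t,\cdot)$ is absolutely continuous. For a.e.\ $t$ with $\psi(t)>2\eps$, the maximum is attained at some $x_*\in D$, and $\psi'(t)\leq z_t(t,x_*)$. If $z_t(t,x_*)>0$, then $Z(t,\cdot)$ is strictly convex near $x_*$ by~\eqref{eq:convex}, which is impossible. So $\psi'\leq0$ a.e.\ on $\{\psi>2\eps\}$, and $\psi\leq2\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Uniform Estimates}
Let $\sigma:\mathbb R\to\mathbb R$ be nondecreasing and Lipschitz with $\sigma(0)=0$. For $r>0$ and $v\geq0$ put
\[
j_\sigma(r,v)=\int_v^r\sigma(s-v)\,\frac{ds}s\geq0.
\]
For $\sigma(s)=s$ this is $\eta(r,v):=r-v+v\log(v/r)$. In general $j_\sigma\leq\operatorname{Lip}(\sigma)\,\eta$. We will use the elementary bounds
\begin{equation}\label{eq:eta}
(\sqrt r-\sqrt v)^2\leq\eta(r,v)\leq\abs{r-v}\bigl(1+\log_+(v/r)\bigr).
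\end{equation}
Both follow from $\log s\leq s-1$.

\begin{lemma}[Entropy Inequalities]\label{lem:entropy}
Let $F$ be a logarithmic solution on $I$. Let $G\in H^1_\loc(I)$ satisfy $v:=G-\Phi\geq0$, and let $\zeta\geq0$ be Lipschitz with compact support in $I$. Define
\[
\mc J(t)=\int\zeta\,j_\sigma(u(t),v)\,d\nu-\int\zeta\,\sigma(\Phi^*-G)\,d\mu_t\geq0.
\]
Then, for $s=0$ or a.e.\ $s>0$, and for a.e.\ $t>s$,
\begin{equation}\label{eq:entropy}
\mc J(t)+\int_s^t\!\!\int F_x\,\partial_x\bigl(\zeta\sigma(F-G)\bigr)\leq\mc J(s).
\end{equation}
If $I\Subset O$, $G\in H^1(I)$ and $F-G\in L^2(0,T;H^1_0(I))$ for all $T$, the support condition on $\zeta$ may be dropped.
\end{lemma}

\begin{proof}
Put $\vartheta=\zeta\sigma(F-G)$. The function $j_\sigma(r,v)$ is convex in $\log r$, with derivative $\sigma(r-v)$. Therefore
\[
\zeta j_\sigma(u(t),v)-\zeta j_\sigma(u(s),v)\leq\vartheta(t)\log\frac{u(t)}{u(s)}.
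\]
Also $\zeta\sigma(\Phi^*-G)\leq\vartheta(t)$, with equality on $\supp\mu_t$. By~\eqref{eq:defect},
\[
\mc J(t)-\mc J(s)\leq\int\vartheta(t)\,d\bigl(w_{xx}(t)-w_{xx}(s)\bigr)=-\int\vartheta_x(t)\bigl(w_x(t)-w_x(s)\bigr).
\]
The case $s=0$ shows that $\mc J\in L^1(0,T)$. Extend $F$ by $0$ and $\mc J$ by $\mc J(0)$ to negative times. Apply the inequality to the pair of times $(\tau-h,\tau)$, divide by $h$, and integrate over $\tau\in(s,t)$. Time averages of $F_x$ converge locally in $L^2$, so letting $h\to0$ gives~\eqref{eq:entropy}.

For the last claim, replace $\zeta$ by $\zeta\min\{1,(nd_I-1)_+\}$. On $\{d_I<2/n\}$, Poincar\'e's inequality gives $n\norm{F-G}_{L^2}\leq C\norm{F_x-G_x}_{L^2}$. So the term in which the derivative falls on the new factor tends to zero. The other terms converge by monotone or dominated convergence.
\end{proof}

\begin{proposition}[Interior Estimates]\label{prop:interior}
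Let $F$ be a logarithmic solution on $I$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $D\Subset D'\Subset I$ and $0<\tau<T$,
\[
\norm F_{L^\infty(\tau,T;H^1(D))}+\norm{F_t}_{L^2((\tau,T)\times D)}\leq C,
\]
where $C$ depends only on $\lambda,\tau,T,D,D'$ and on bounds for $\norm\Phi_{L^\infty(D')}$ and $\norm F_{L^2(0,T+2;H^1(D'))}$. In particular $F$ is locally H\"older continuous in $(0,\infty)\times I$, with bounds depending on the same quantities.
\item The set $P=\{F>\Phi^*\}$ is open and has full measure in $(0,\infty)\times I$. On it, $F_{xx}\in L^2_\loc(P)$ and $u_t=\rho uF_{xx}$.
\item $u(t)\to u_0$ in $L^1_\loc(I)$ as $t\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(i).} For $0<h<1$ let $z(t)=h^{-1}(w(t+h)-w(t))$ and
\[
N(t)=1+\norm{u(t)}_{L^\infty(D')}+\norm{u(t+h)}_{L^\infty(D')}.
\]
We have $z_t\leq0$ on $\supp\mu_{t+h}$ and $z_t\geq0$ on $\supp\mu_t$. Since $(r-s)\log(r/s)\geq(r-s)^2/\max\{r,s\}$, identity~\eqref{eq:defect} gives $z_tz_{xx}\geq N^{-1}z_t^2\,\nu$ as measures on $D'$.

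Take $0\leq\zeta\in C_c^\infty(D')$ equal to $1$ on $D$, and set $Y=\int\zeta^4z_x^2$. Testing with $\zeta^4$ and using Young's inequality,
\begin{equation}\label{eq:Y}
Y'+\frac1N\int\zeta^4z_t^2\,d\nu\leq CN\int\zeta^2\zeta_x^2z_x^2\leq CN\norm{z_x}_{L^2(D')}Y^{1/2}.
\end{equation}
The functions $N$ and $\norm{z_x}_{L^2(D')}$ are bounded in $L^2(0,T)$ uniformly in $h$. Hence $Y^{1/2}(t)\leq Y^{1/2}(s)+C$ for $s<t\leq T$. Averaging over $s\in(0,\tau)$ bounds $Y$ on $(\tau,T)$.

Now~\eqref{eq:Y} bounds $\int_\tau^TN^{-1}\norm{z_t}_{L^2(D)}^2$, and by Cauchy--Schwarz it bounds $\int_\tau^T\norm{z_t}_{L^2(D)}$. So $z$ is bounded in $L^\infty(\tau,T;H^1(D))$, and so is its limit $F$. In particular $u$ is locally bounded at positive times. Using~\eqref{eq:Y} again, with $D'$ replaced by an intermediate interval, we may take $N$ bounded on $(\tau,T)$. This gives the bound on $F_t$. H\"older continuity follows from $\norm y_{L^\infty}^2\leq C\norm y_{L^2}\norm y_{H^1}$, applied to $y=F(t)-F(s)$.

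\emph{(ii).} The function $F-\Phi^*$ is lower semicontinuous and equals $u>0$ a.e. Locally in $P$, $u$ is bounded above and away from zero, and $\rho w_{xx}=\log(u/u_0)$. Differentiate this identity in $t$.

\emph{(iii).} By Lemma~\ref{lem:entropy} with $\sigma(s)=s$ and by~\eqref{eq:eta},
\[
\limsup_{t\to0}\int\zeta\bigl(\sqrt{u(t)}-\sqrt v\bigr)^2d\nu\leq\int\zeta\,\eta(u_0,v)\,d\nu.
\]
Thus $\sqrt{u(t)}\to\sqrt{u_0}$ in $L^2_\loc$, provided the right side can be made arbitrarily small. It is small for $v_R=\min\{u_0,R\}$ with $R$ large. On $\supp\zeta$, take Lipschitz functions decreasing to $\Phi^*$, and let $G_n$ be their maxima with mollifications of $\Phi+v_R$. Then $0\leq G_n-\Phi\to v_R$ boundedly a.e. Dominated convergence applies because $u_0$ and $\log u_0$ are locally integrable.
\end{proof}

\subsection{Dirichlet Problems and Compactness}
We use the following theorem of Brezis~\cite[Theorems 3.1 and 3.6]{Brezis}. Let $\mc F$ be a convex lower semicontinuous function on a Hilbert space $H$, with values in $(-\infty,\infty]$ and with $\mc F(0)<\infty$. Then there is a function $y$, belonging to $H^1(0,T;H)$ for every $T$, with $y(0)=0$ and $-y'\in\partial\mc F(y)$ a.e. Moreover $\norm{y'}_H$ agrees a.e.\ with a nonincreasing function.

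\begin{proposition}[Dirichlet Problem]\label{prop:dirichlet}
Let $J\Subset O$ be an open interval, and let $G\in H^1(J)$ satisfy $G\geq\Phi$. There is a logarithmic solution $F$ on $J$ with $F-G\in L^2(0,T;H^1_0(J))$ for all $T$, and such that $\norm{F_x(t)}_{L^2(J)}$ is nonincreasing outside a null set of times.
\end{proposition}

\begin{proof}
Let $H=H^1_0(J)$ with inner product $\int y_xz_x$. Let $\ell$ be affine with the boundary values of $G$. Define
\[
\Psi(y)=\int_J\eta(u_0,\,y+\ell-\Phi)\,d\nu\quad\text{if }y+\ell\geq\Phi,\qquad\Psi(y)=\infty\quad\text{otherwise}.
\]
Since $u_0,\log u_0\in L^1(J)$, this functional is finite and continuous on the nonempty closed convex set $\{y+\ell\geq\Phi\}$. It is convex and nonnegative. Its conjugate therefore satisfies $\Psi^*(0)=-\inf\Psi\in\mathbb R$.

Apply the theorem to $\mc F=\Psi^*$ and put $F=\ell-y'$, so that $w=t\ell-y$. Then $y\in\partial\Psi(F-\ell)$ for a.e.\ $t$. Thus $u=F-\Phi\geq0$, and for $\zeta\in C_c^\infty(J)$ and $s>0$,
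\[
\frac{\Psi(F-\ell+s\zeta)-\Psi(F-\ell)}s\geq\int y_x\zeta_x=\langle w_{xx},\zeta\rangle.
\]
If $\zeta\geq0$, the left side decreases to $\int\zeta\log(u/u_0)\,d\nu$ as $s\downarrow0$. So $\log u\in L^1_\loc$ and $w$ is a supersolution. If $\zeta$ is supported in $\{F(t)>\Phi^*\}$, the same limit is valid for $\pm\zeta$, and we get equality. Finally, $\norm{F_x}_{L^2}^2=\norm{y'}_H^2+\norm{\ell_x}_{L^2}^2$.
\end{proof}

\begin{proposition}[Compactness]\label{prop:compactness}
Let $F_n$ be logarithmic solutions with data $(\Phi_n,u_{0,n})$, on intervals that eventually contain each $D\Subset I$. Assume that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\Phi_n\to\Phi$ a.e.\ and locally boundedly, and $\limsup\Phi_n^*(x_n)\leq\Phi^*(x)$ whenever $x_n\to x\in I$;
\item $u_{0,n}\to u_0$ and $\log u_{0,n}\to\log u_0$ in $L^1_\loc(I)$;
\item $F_n$ is bounded in $L^2((0,T)\times D)$ for all $T$ and $D\Subset I$.
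\end{enumerate}
Then a subsequence converges to a logarithmic solution on $I$, locally uniformly in $(0,\infty)\times I$ and weakly in each $L^2(0,T;H^1(D))$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:entropy} with $\sigma(s)=s$, a cutoff $\zeta^2$, and a constant $G$ exceeding every $\Phi_n$ near $\supp\zeta$. It gives
\[
\int_0^T\!\!\int\zeta^2(\partial_xF_n)^2\leq2\int\zeta^2\eta(u_{0,n},G-\Phi_n)\,d\nu+4\int_0^T\!\!\int\zeta_x^2(F_n-G)^2\leq C.
\]
Proposition~\ref{prop:interior}(i) and the Arzel\`a--Ascoli theorem provide a subsequence converging to some $F$ in the stated senses. Then $w_n(t)\rightharpoonup w(t)$ in $H^1(D)$ for every $t$.

For fixed $t>0$, the functions $u_n(t)$ are locally uniformly bounded and converge a.e. So the supersolution inequality passes to the limit by Fatou's lemma, which also gives $\log u(t)\in L^1_\loc$. On a compact subset of $\{F(t)>\Phi^*\}$, assumption (a) gives $F_n(t)-\Phi_n^*\geq c>0$ for large $n$. There the equality passes to the limit by dominated convergence.
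\end{proof}

\section{Existence of Weak Solutions}\label{sec:existence}

In this section and the next, $g\in L^1_\loc(\Omega)$ and $\Phi\in C^1(\Omega)$ satisfies $\Phi''=g$. For $u=F-\Phi$, inequality~\eqref{eq:selection} then says that $w$ is a supersolution on each component of $O$.

\subsection{Necessity of the Criterion}

\begin{lemma}[Weak Solutions Are Subsolutions]\label{lem:sub}
Let $u$ be a weak solution. For a.e.\ $t$, $u(t)$ vanishes on $\Omega\setminus O$. Moreover $w=\int_0^tu\,ds+t\Phi$ is a subsolution on each component of $O$.
\end{lemma}

\begin{proof}
Let $0\leq\zeta\in C_c^\infty(\Omega)$ and $\eps>0$. Mollify the equation in time, test it with $\zeta/(u^h+\eps)$, where $u^h$ is the mollification of $u$, and let $h\to0$. The limit is justified because $uu_x$ and $u_x$ are in $L^2_\loc(Q_T)$ and $gu\in L^1_\loc(Q_T)$. The two quadratic terms combine to $-\eps\zeta u_x^2/(u+\eps)^2\leq0$. Hence, for Lebesgue points $0<s<t$ of $\tau\mapsto u(\tau)\in H^1_\loc(\Omega)$,
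\begin{equation}\label{eq:logtest}
\int\zeta\log\frac{u(t)+\eps}{u(s)+\eps}\,d\nu\leq\int_s^t\!\!\int\frac u{u+\eps}\,(g\zeta-u_x\zeta_x).
\end{equation}

This also holds for $s=0$, with $u(0)=u_0$. Indeed,~\eqref{eq:weak} shows that $u(s)\to u_0$ in distributions as $s\to0$ along Lebesgue points. For smooth $v\geq\eps$ we have $\log(u(s)+\eps)\leq\log v-1+(u(s)+\eps)/v$. Let $s\to0$, and then let $v\to u_0+\eps$ a.e.\ and in $L^1_\loc$.

Now take $\zeta$ supported in the open set $\{u(t)>0\}$, and let $\eps\to0$. The right side of~\eqref{eq:logtest} stays bounded, so $\int\zeta\log u(s)\,d\nu>-\infty$ for $s=0$ and for a.e.\ $s<t$. The case $s=0$ gives $\{u(t)>0\}\subset O$. The other cases give $u>0$ a.e.\ on $(0,t)\times\{\zeta>0\}$. Therefore~\eqref{eq:logtest} with $s=0$ tends to
\[
\int\zeta\log\frac{u(t)}{u_0}\,d\nu\leq\int_0^t\!\!\int(g\zeta-u_x\zeta_x)=\langle w_{xx}(t),\zeta\rangle.\qedhere
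\]
\end{proof}

\begin{lemma}[Removable Sets]\label{lem:removable}
Let $Z$ be relatively closed in $\Omega$. Let $u\in L^2(0,T';H^1(D))$ for all $T'<T$ and $D\Subset\Omega$, with $u(t)=0$ on $Z$ for a.e.\ $t$. Suppose~\eqref{eq:weak} holds for test functions supported in $[0,T)\times(\Omega\setminus Z)$. Then it holds for all test functions if and only if $u_0=0$ a.e.\ on $Z$.
\end{lemma}

\begin{proof}
Let $R(\varphi)$ be the left side of~\eqref{eq:weak} minus the right side. Put $d=\dist(\cdot,Z)$ and $\chi_n=\min\{1,(2-nd)_+\}$. The hypothesis extends to Lipschitz test functions, so $R(\varphi)=R(\chi_n\varphi)$.

Choose $T'$ and $D\Subset\Omega$ with $\supp\varphi\subset[0,T')\times D$, and let $S_n=(0,T')\times\{x\in D:0<d<2/n\}$. For large $n$, Poincar\'e's inequality on the segments joining points to their nearest points in $Z$ gives
\[
\Bigl|\int_{Q_T}uu_x\varphi\,\partial_x\chi_n\Bigr|\leq C\norm{u_x}_{L^2(S_n)}^2\longrightarrow0.
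\]
The other space--time integrals tend to zero by dominated convergence, since $u=u_x=0$ a.e.\ on $Z$. Hence $R(\varphi)=-\int_Zu_0\varphi(0,\cdot)\,d\nu$.
\end{proof}

\subsection{Existence}

\begin{proposition}[Existence on an Interval]\label{prop:interval}
Let $I\subset O$ be an open interval, let $M\geq0$, and suppose
\[
A_I=\int_Iu_0\,d\nu<\infty,\qquad B_I=\int_I\sqrt{d_I}\,(g-M/\rho)_+<\infty.
\]
There is a logarithmic solution on $I$ with the following properties. The function $u$, extended by zero, belongs to $L^2(0,T;H^1(-R,R))$ for all $T$ and $R$. It satisfies~\eqref{eq:estimates} with $A_I,B_I$ in place of $A,B$, and it satisfies~\eqref{eq:lq} on $I$ if $\rho g\leq M$. Finally,~\eqref{eq:weak} holds for test functions supported in $[0,T)\times I$.
\end{proposition}

\begin{proof}
Exhaust $I$ by intervals $J_n\Subset I$. Let $F_n=u_n+\Phi$ be given by Proposition~\ref{prop:dirichlet} with $G=\Phi$, and extend $u_n$ by zero. Lemma~\ref{lem:entropy} with $G=\Phi$ and $\zeta=1$ reads
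\begin{equation}\label{eq:power}
\int j_\sigma(u_n(t),0)\,d\nu+\int_0^t\!\!\int\bigl(\sigma'(u_n)(\partial_xu_n)^2-g\sigma(u_n)\bigr)\leq\int_{J_n}j_\sigma(u_0,0)\,d\nu.
\end{equation}
Take $\sigma(s)=s$, so that $j_\sigma(r,0)=r$. Since $u_n\leq\sqrt{d_I}\,\norm{\partial_xu_n}_{L^2}$, we have
\begin{equation}\label{eq:reaction}
\int gu_n\leq M\int u_n\,d\nu+B_I\norm{\partial_xu_n}_{L^2}.
\end{equation}
Young's and Gronwall's inequalities give the first estimate in~\eqref{eq:estimates}.

The quantity
\[
\int\bigl((\partial_xu_n)^2-2gu_n\bigr)=\norm{\partial_xF_n}_{L^2(J_n)}^2-\norm{\Phi_x}_{L^2(J_n)}^2
\]
is nonincreasing in time. By~\eqref{eq:power}, its integral over $(0,t)$ is at most $2A_I$, so it is at most $2A_I/t$. Together with~\eqref{eq:reaction} this gives the second estimate in~\eqref{eq:estimates}.

If $\rho g\leq M$, take $\sigma(s)=\min\{s_+,R\}^q$, for which $\sigma(r)\leq qj_\sigma(r,0)\leq r^q$. Gronwall's inequality and the limit $R\to\infty$ give~\eqref{eq:lq}.

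Proposition~\ref{prop:compactness} now yields a logarithmic solution, and the estimates persist by lower semicontinuity. For a.e.\ $t$, multiply $u_t=\rho uF_{xx}$ by $\varphi\,(u-\eps)_+/(\rho u)$, integrate by parts, and let $\eps\to0$. This gives
\[
\int u_t\varphi\,d\nu=-\int F_x(u\varphi)_x=-\int\bigl(uu_x\varphi_x+u_x^2\varphi-gu\varphi\bigr).
\]
Integrating in time and using Proposition~\ref{prop:interior}(iii), we obtain~\eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Necessity follows from Lemmas~\ref{lem:sub} and~\ref{lem:removable} with $Z=\Omega\setminus O$.

Assume~\eqref{eq:criterion}. Choose a locally finite set $X\subset\Omega$ so fine that each component $I'$ of $\Omega\setminus X$ satisfies
\[
\abs{I'}\leq\min\{1,\inf I'\},\qquad\int_{I'}u_0\,d\nu\leq1,\qquad\int_{I'}g_+\leq1.
\]
Apply Proposition~\ref{prop:interval} with $M=0$ on each component $I$ of $O\setminus X$, and let $u$ be the sum of the resulting functions. The numbers $A_I$ with $I\subset I'$ sum to at most $1$, and so do the numbers $B_I^2$. Hence~\eqref{eq:estimates} holds on each $I'$ with $A=B=1$.

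It follows that $u\in L^2(0,T;H^1(D))$ for $D\Subset\Omega$, that $u$ is locally bounded for $t>0$, and that $\int_0^Tu\,dt\leq C_T\min\{1,\sqrt x\}$. Lemma~\ref{lem:removable} with $Z=X\cup(\Omega\setminus O)$ shows that $u$ is a weak solution.

If $u_0\neq0$, then $O$ is nonempty. Repeat the construction with $X\cup\{x_0\}$ in place of $X$, for any $x_0\in O$. The continuous function $\int_0^Tu\,dt$ then vanishes at $x_0$ and is positive a.e.\ in $O$. Countably many null sets cannot cover $O$, so uncountably many of these solutions are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}(i) and (ii)]
Run the same construction with $X=\emptyset$ and the given $M$. Since $d_I\leq x$, we have $\sum A_I\leq A$ and $\sum B_I^2\leq B^2$. So $u$ satisfies~\eqref{eq:estimates}, and~\eqref{eq:lq} when $\rho g\leq M$. In particular $\int_0^Tu\,dt\leq C_T\sqrt x$. Thus $u$ is a weak solution, and it satisfies~\eqref{eq:selection} by construction.

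Let $\tilde u$ be any weak solution. By Lemma~\ref{lem:sub}, it vanishes outside $O$ and gives a subsolution on each component of $O$. The function $\int_0^{T'}\tilde u\,dt$ tends to zero at the finite endpoints of a component and is $o(x)$ at infinity. Lemma~\ref{lem:comparison} gives $\int_0^t\tilde u\leq\int_0^tu$. If $\tilde u$ also satisfies~\eqref{eq:selection}, the roles can be exchanged, and $\tilde u=u$.

Suppose $\rho g\leq M$ and $u_0\in L^3(d\nu)$. Finite sums of the approximations $u_n^2$, taken over different components, have compact support in $\Omega$. By~\eqref{eq:lq} with $q=3$ they are bounded in the reflexive space $L^{3/2}(0,T;V)$. So $u^2$ belongs to that space, and $\partial_xu^2\in L^2(Q_T)$. The same holds for the solutions built with $X=\{x_0\}$, $x_0\in O$.
\end{proof}

\section{Smoothing}\label{sec:smoothing}

The one-sided bounds rest on the concavity of the logarithm. Let $F$ be a logarithmic solution, let $s_\pm(t)$ be two smooth increasing changes of time with $s_\pm(0)=0$, and write $u_\pm=u(s_\pm(t))$. Averaging the two supersolution inequalities gives
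\begin{equation}\label{eq:average}
\rho\,\partial_x^2\,\frac{w(s_+)+w(s_-)}2\leq\log\frac{\sqrt{u_+u_-}}{u_0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:selection}(iii)]
Fix $T$. For small $h>0$ define $s_\pm$ on $[0,T]$ by $K_\theta(s_\pm)=e^{\pm h}K_\theta(t)$, and put $\bar s=(s_++s_-)/2$. Since $K_\theta$ is concave and increasing, $\bar s\geq t$. Differentiation gives $\sqrt{s_+'s_-'}=e^{\theta(\bar s-t)}$. The function
\[
\overline w=\tfrac12\bigl(w(s_+)+w(s_-)\bigr)-(\bar s-t)\Phi
\]
satisfies
\[
\overline w_t-\Phi=\tfrac12(s_+'u_++s_-'u_-)\geq e^{\theta(\bar s-t)}\sqrt{u_+u_-}.
\]
By~\eqref{eq:average} and $\rho g\geq-\theta$, it is a supersolution on each component of $O$.

Let $U=\int_0^tu\,ds$. Then $w-\overline w=U-\frac12(U(s_+)+U(s_-))\leq U$, so Lemma~\ref{lem:comparison} applies and gives $w\leq\overline w$. Hence $U$ is a convex function of $\log K_\theta(t)$. This means that $uK_\theta/K_\theta'$ is nondecreasing in $t$, which is the inequality $u_t\geq-u/K_\theta$.

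Fix $\tau>0$, and let $\Xi\in C^1(\Omega)$ satisfy $\Xi''=g_++1/(\rho K_\theta(\tau))$. For a.e.\ $t>\tau$, Proposition~\ref{prop:interior}(ii) shows that $u(t)+\Xi$ is locally convex on $\{u(t)>0\}$. At a zero of $u(t)$, the convex function $\Xi$ touches it from below. So the continuous function $u(t)+\Xi$ has a local supporting line at every point, and is therefore convex. Since $u$ is locally bounded, so is $u_x$.

Finally, test the equation with a bump function of width $r$ centered at $x$ and of unit $\nu$-mass. Locally this gives $\abs{u(t,x)-u(s,x)}\leq Cr+C\abs{t-s}/r$. Choose $r=\abs{t-s}^{1/2}$.
\end{proof}

\section{Canonical Solution of the System}\label{sec:system}

From now on the data are admissible and $\Phi=F_0-u_0$. A continuity point of $u_0$ where $u_0>0$ lies in $O$, so~\eqref{eq:criterion} holds. If $x\notin O$, then one of $u_0(x\pm)$ is zero, and so $F_0(x-)\leq\Phi^*(x)\leq F_0(x+)$. Consequently, for a component $I=(a,b)$,
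\begin{equation}\label{eq:order}
F_0(a-)\leq c_-\leq F_0(a+),\qquad F_0(b-)\leq c_+\leq\Phi^*(b)\leq F_0(b+),
\end{equation}
where $F_0(0\pm)=0$. When $b=\infty$ we put $c_+=m$; this value is used only in the approximations.

Conditions (a) and (b) of Definition~\ref{def:canonical} say that $F$ is a logarithmic solution on each component and equals $F_0$ elsewhere. By dominated convergence, condition (c) implies that $w(t,x)\to tc_\pm$ at the finite endpoints, uniformly for $t\leq T$. Since $F$ is bounded, \emph{uniqueness} follows from Lemma~\ref{lem:comparison}.

\subsection{Construction}\label{ss:construction}
Fix a component $I$. Choose $a_n\downarrow a$ and $b_n\uparrow b$ at which $F_0$ and $u_0$ are continuous and $u_0>0$. Set $J_n=(a_n,b_n)$ and
\[
c_n=\min\bigl\{F_0(a_n),\ \max\{c_-,\Phi(a_n)\}+1/n\bigr\}.
\]
Then $c_-\leq c_n\to c_-$ and $\Phi(a_n)<c_n\leq F_0(a_n)$, while $\Phi\leq F_0\leq c_+$ on $I$. So for large $N_n$ the concave function
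\begin{equation}\label{eq:Gn}
G_n=\min\{c_+,\ c_n+N_n(x-a_n)\}
\end{equation}
dominates $\Phi$ on $J_n$ and has the boundary values $c_n$ and $c_+$. Let $F_n$ be the corresponding solution from Proposition~\ref{prop:dirichlet}.

\begin{lemma}[Nonnegativity of the Particle Distribution]\label{lem:monotone}
For a.e.\ $t$, $F_n(t,\cdot)$ is nondecreasing on $\overline{J_n}$.
\end{lemma}

\begin{proof}
We first prove a two-point maximum principle. Let $z\in W^{1,1}(0,T;C(\overline{J_n}))$ and let $\gamma$ be nondecreasing. Suppose that, for a.e.\ $t$:
\begin{itemize}[leftmargin=*]
\item $z$ is convex near interior points where $z_t>\gamma(x+)$;
\item $z$ is concave near interior points where $z_t<\gamma(x-)$;
\item $z_t(a_n)\leq\gamma(a_n+)$ and $z_t(b_n)\geq\gamma(b_n-)$.
\end{itemize}
We claim that if $z(0,\cdot)$ is nondecreasing, then so is $z(t,\cdot)$. Consider
\[
\psi(t)=\max_{a_n\leq x\leq y\leq b_n}\bigl[z(t,x)-z(t,y)+\eps(x^2+y^2)\bigr].
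\]
We have $\psi(0)\leq2\eps b_n^2$. If $\psi(t)>2\eps b_n^2$, a maximizing pair has $x<y$. Either $x=a_n$ or $z$ fails to be convex near $x$, and in both cases $z_t(x)\leq\gamma(x+)$. Likewise $z_t(y)\geq\gamma(y-)\geq\gamma(x+)$. So $\psi'\leq0$ at a.e.\ such $t$. Hence $\psi\leq2\eps b_n^2$, and the claim follows as $\eps\to0$.

Apply the claim to $z=w_n$ and $\gamma=F_0$. Near a point where $F_n>F_0(x+)$, the difference $u_n-u_0$ has a positive lower bound, so $w_n$ is convex by~\eqref{eq:defect}. Near a point where $F_n<F_0(x-)$ we have $u_n<u_0$, so $w_n$ is concave. Thus $w_n(h,\cdot)$ is nondecreasing for every $h>0$.

Now apply the claim to $z=w_n(t+h)-w_n(t)$ and $\gamma=0$. The hypotheses follow from~\eqref{eq:convex}, used for $z$ and for $-z$. Divide by $h$ and let $h\to0$.
\end{proof}

In particular $c_-\leq F_n\leq c_+$. By Proposition~\ref{prop:compactness}, a subsequence converges to a logarithmic solution $F$ on $I$, which is nondecreasing in $x$ and satisfies $c_-\leq F\leq c_+$.

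\begin{lemma}[Boundary Barriers]\label{lem:barriers}
For each $\delta>0$ there are $r>0$ and bounded functions $\beta_\pm(x)\geq0$, with $\beta_-(a+)=0$ and $\beta_+(b-)=0$, such that for all $t\geq0$
\begin{align}
w(t,x)&\leq t\bigl(c_-+2\delta+m(x-a)/r\bigr)+\beta_-(x)&&\text{on }(a,a+r),\label{eq:left}\\
w(t,x)&\geq t\bigl(c_+-\delta-m(b-x)/r\bigr)-\beta_+(x)&&\text{on }(b-r,b),\text{ if }b<\infty.\label{eq:right}
\end{align}
If $a=0$, one may take $\beta_-=0$, and~\eqref{eq:left} holds for any $r<b$ with $F_0(r)\leq\delta$.
\end{lemma}

\begin{proof}
We choose $r$ and $\beta_\pm$ so that the right side of~\eqref{eq:left} is a supersolution and the right side of~\eqref{eq:right} is a subsolution.

If $a=0$ and $F_0(r)\leq\delta$, the time derivative of the right side of~\eqref{eq:left} exceeds $F_0=\Phi+u_0$, so $\beta_-=0$ works. If $a>0$, take $r$ with $\Phi\leq c_-+\delta$ on $(a,a+r)$. Let $\beta_-=N(x-a)(a+r-x)$, with $N\geq0$ so large that $-2N\rho\leq\log(\delta/u_0)$ there.

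If $c_+=F_0(b-)$, take $r$ with $F_0\geq c_+-\delta$ on $(b-r,b)$, and let $\beta_+=0$. Otherwise $\int^b(b-x)\abs{\log u_0}<\infty$. Then there is a continuous function $\beta_+$ on $[b-r,b]$, vanishing at both ends, with $-\rho\beta_+''=\log(1+m/u_0)$. This choice works because $c_+-\Phi\leq m+u_0$.

For large $n$, inequality~\eqref{eq:left} holds for $w_n$ at $t=0$, at $x=a_n$ and at $x=a+r$. Inequality~\eqref{eq:right} holds for $w_n$ at $t=0$, at $x=b_n$ and at $x=b-r$. Apply Lemma~\ref{lem:comparison} and let $n\to\infty$.
\end{proof}

Since $c_-\leq F\leq c_+$, the barriers give $w(t,a+)=tc_-$, and $w(t,b-)=tc_+$ if $b<\infty$. By monotone convergence, condition (c) of Definition~\ref{def:canonical} holds. Carrying out the construction on every component, and setting $F=F_0$ outside $O$, proves \emph{existence}. By~\eqref{eq:order} and~\eqref{eq:bv} the pieces fit together in increasing order. So $F(t,\cdot)$ agrees a.e.\ with a nondecreasing function on $\Omega$ with values in $[0,m]$.

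\subsection{Physical Admissibility}
If $\lambda>0$, let $K=0$ and $\Theta(x)=\int_0^\infty\min\{x,y\}\,d\nu(y)$. If $\lambda=0$, let $K=\sup_{(0,1)}u_0$ and $\Theta(x)=\int_1^\infty\min\{x,y\}\,d\nu(y)$. In both cases $\Theta$ is finite, nonnegative and concave, and $-\rho\Theta''=1$ a.e.\ on $\{u_0>K\}$.

\begin{proposition}[One-Sided Bound for Rough Data]\label{prop:onesided}
For every $x\in O$, the function $t\mapsto t\,(F(t,x)+K)+\Theta(x)\log t$ is nondecreasing on $(0,\infty)$.
\end{proposition}

\begin{proof}
For small $h>0$ put $s_\pm=e^{\pm h}t$, $\kappa=-\log(2-\cosh h)$, and
\[
\overline w=\tfrac12\bigl(w(s_+)+w(s_-)\bigr)+(\cosh h-1)Kt+\kappa\Theta.
\]
Then
\[
\overline w_t-\Phi=\tfrac12(e^hu_++e^{-h}u_-)+(\cosh h-1)(\Phi+K).
\]
Where $u_0\leq K$ we have $\Phi+K\geq0$, so this is at least $\sqrt{u_+u_-}$. Elsewhere, $F\geq0$ gives $\Phi\geq-\sqrt{u_+u_-}$, so it is at least $e^{-\kappa}\sqrt{u_+u_-}$. By~\eqref{eq:average} and the choice of $\Theta$, $\overline w$ is a supersolution.

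Since $c_\pm\geq0$, Lemma~\ref{lem:comparison} gives $w\leq\overline w$ on each component. As $\kappa\sim h^2/2$, it follows that $\partial_\tau^2\bigl(w(e^\tau,x)+Ke^\tau\bigr)\geq-\Theta(x)$ in distributions. This is the assertion.
\end{proof}

Letting $x$ tend to an endpoint in this monotone quantity shows that the boundary values are attained for every $t>0$.

\begin{proof}[Proof of Theorem~\ref{thm:system}(i) and (ii)]
We have seen that $f(t)\geq0$. Proposition~\ref{prop:interior} gives the regularity of $f$ on $O$ and the equation on $P$. It also gives the initial condition, since $F$ is bounded and $u=u_0=0$ a.e.\ outside $O$.

For a.e.\ $x$, the function $u(\cdot,x)$ is locally absolutely continuous on $(0,\infty)$. By Proposition~\ref{prop:onesided}, $u_t$ is bounded below on compact subsets of $(0,\infty)\times\Omega$. Since $0\leq F\leq m$, it follows that $u_t\in L^1_\loc$. The identity $f_t=\partial_xu_t$ follows from $f=\partial_x(u+\Phi)$.

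For (ii), first note that $F(t,0+)=0$. This is the boundary condition if $0$ is an endpoint of a component. Otherwise there are points $x_n\notin O$ tending to $0$, and $F\leq F_0(x_n)$ a.e.\ on $(0,x_n)$. Next, $F(t,\infty)\geq\limsup_{x\to\infty}\Phi=m$. So the mass is $m$. For $\psi(p)=p$ or $\psi(p)=p^2/2$, Tonelli's theorem gives
\[
\int\psi\,df(t)+\int\psi'u(t)\,dx=\psi(\lambda)m+\int\psi'\,(m-F+u)\,dx.
\]
Since $m-F+u=m-\Phi$, the right side does not depend on $t$.
\end{proof}

\begin{remark}
Suppose that $u_0$ is bounded, that $u_0(0+)=0$, and that $u_0$ and $g=\Phi''$ satisfy the hypotheses of Theorem~\ref{thm:selection}. Then the values~\eqref{eq:bv} are those of $\Phi$. By Lemma~\ref{lem:comparison}, the canonical solution is the solution of Theorem~\ref{thm:selection}.
\end{remark}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{thm:system}(iii)]
If two solutions share $u_0$ and $\kappa=\norm{F_0-\tilde F_0}_{L^\infty}$, then $\tilde w+\kappa t$ is a supersolution for the data $(\Phi,u_0)$. The boundary values~\eqref{eq:bv} differ by at most $\kappa$. So $w\leq\tilde w+\kappa t$, and the Lipschitz estimate follows by symmetry.

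In cases (a) and (b), the functions $F^n$ are uniformly bounded and Proposition~\ref{prop:compactness} applies on each component of $O$. So every subsequence has a further subsequence converging on $(0,\infty)\times O$ to some $\hat F$, which is a logarithmic solution on each component and is nondecreasing in $x$. It suffices to show that $\hat F=F$, and to treat $\Omega\setminus O$.

\emph{Case (b).} Here $O=\Omega$. Given $\delta$, choose $r$ with $F_0^n(r)\leq\delta$ for all large $n$. The component of the core of $u_0^n$ containing $r$ has left boundary value at most $\delta$. As in Lemma~\ref{lem:barriers}, $0\leq w^n\leq t(2\delta+x\sup_nf_0^n(\Omega)/r)$ on that component, to the left of $r$. Hence $\hat F(t,0+)=0$ for a.e.\ $t$, and $\hat F=F$ by uniqueness.

\emph{Case (a).} The $n$-th core is $\Omega$, and the $n$-th obstacle is $\Phi-\eps_n$. On a component $I$ of $O$, the function $w^n+\eps_nt$ is a supersolution for $(\Phi,u_0)$. It is nonnegative, and it is at least $t\Phi^*$ at endpoints in $\Omega$. By~\eqref{eq:order} and Lemma~\ref{lem:comparison}, $\hat w\geq w$ on $I$.

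For the reverse inequality we need upper bounds at the endpoints. At $0$, the bound~\eqref{eq:left} is uniform in $n$. Now let $x_0\in\Omega\setminus O$, and fix $\delta,T>0$. Choose $r<x_0/2$ with $\Phi\leq\Phi^*(x_0)+\delta$ on $D=(x_0-r,x_0+r)$. Put
\[
\xi_n=\rho^{-1}\log\frac\delta{u_0+\eps_n},
\]
choose $C\geq0$ with $\xi_n\geq-C$ on $D$ for all $n$, and let $N=Cr+Tm/r$.

Let $0<r'<r$. Since $x_0\notin O$, the integral of $\xi_n$ over $(x_0-r',x_0+r')$ tends to infinity. So for large $n$ there is a function $\pi$ supported in that interval with $0\leq2\pi\leq\xi_n+C$ and $\int\pi=N$. Define
\[
\beta(x)=\int\abs{x-y}\,\pi(y)\,dy+Nr'-\tfrac C2(x-x_0)^2.
\]
Then $\beta''\leq\xi_n$ and $Tm\abs{x-x_0}/r\leq\beta\leq N\abs{x-x_0}+2Nr'$ on $D$. Thus $t(\Phi^*(x_0)+2\delta)+\beta$ is a supersolution of the $n$-th problem, and it dominates $w^n$ on $[0,T]\times D$. Letting $n\to\infty$ and then $r'\to0$, we get
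\begin{equation}\label{eq:pinning}
\limsup_nw^n(t,x)\leq t\bigl(\Phi^*(x_0)+2\delta\bigr)+N\abs{x-x_0}\qquad(t\leq T,\ x\in D).
\end{equation}

This handles every endpoint in $\Omega$ except a right endpoint $b$ with $\int^b(b-x)\abs{\log u_0}=\infty$. There we work on $(b-r,b)\subset I$, where $\Phi\leq F_0(b-)$, with $\xi_n$, $C$ and $N$ defined as before. For large $n$ there is a function $\pi$ supported in $(b-r',b)$ with $0\leq\pi\leq\xi_n+C$ and $\int(b-y)\pi(y)\,dy=Tm$. The function
\[
t\bigl(F_0(b-)+\delta\bigr)+N(b-x)-\tfrac C2(b-x)^2+\int(x-y)_+\pi(y)\,dy
\]
is a supersolution of the $n$-th problem. It is nonnegative, and at least $Tm$ at both ends. Hence $\hat w\leq t(c_++\delta)+N(b-x)$ on $(b-r,b)$.

Since $\delta$ is arbitrary, Lemma~\ref{lem:comparison} gives $\hat w\leq w$ on $I$. So $\hat F=F$ on $O$. Finally, for a.e.\ $x_0\notin O$ we have $F^n\geq F_0-\eps_n$ and, by~\eqref{eq:pinning}, $\limsup w^n(T,x_0)\leq TF_0(x_0)$. So $F^n(\cdot,x_0)\to F_0(x_0)$ in $L^1(0,T)$, and bounded convergence completes the proof.
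\end{proof}

\section{Relaxation}\label{sec:relaxation}

We fix a component $I=(a,b)$ and prove Theorem~\ref{thm:relaxation}.

\subsection{Convergence}
We first show that $w(t,x)/t\to\Gamma(x)$ for $x\in I$. Fix $\delta>0$. If $a>0$ let $a'=a$. If $a=0$, let $a'>0$ be so small that $w(t,a')\leq3\delta t$ for all $t$, which is possible by~\eqref{eq:left}. If $b<\infty$ let $b'=b$, and otherwise take any $b'>\max\{a',m/\delta\}$. On $(a',b')$ the function
\[
t(\Gamma+3\delta+\delta x)+N(x-a')(b'-x)
\]
is a supersolution once $N\geq0$ satisfies $-2N\rho\leq\log(\delta/u_0)$ there. It dominates $w$ at both ends. Hence $\limsup w/t\leq\Gamma$ on $I$.

Conversely, let $G$ be a pointwise limit of the monotone functions $w(t_n,\cdot)/t_n$ with $t_n\to\infty$; Helly's theorem provides such limits along a subsequence of any sequence. Since $u\leq m+u_0$, we have $\rho w_{xx}\leq\log(1+m/u_0)$. So $G$ is concave. Also $G\geq\Phi$ and $G\geq c_-$, and $G(b-)\geq c_+$ by~\eqref{eq:right} if $b<\infty$. Hence $G\geq\Gamma$, and $w/t\to\Gamma$.

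Now fix $x\in I$, and let $Y(t)$ be the nondecreasing function of Proposition~\ref{prop:onesided}. For every $\kappa>0$,
\[
Y(t)\log\kappa\leq\int_t^{\kappa t}Y(s)\,\frac{ds}s=w(\kappa t,x)-w(t,x)+K(\kappa-1)t+O(\log t).
\]
Divide by $t$ and let $t\to\infty$. Letting $\kappa\to1$ from above and from below gives $F(t,x)\to\Gamma(x)$. The convergence is locally uniform, since $F(t,\cdot)$ is monotone and $\Gamma$ is continuous.

\subsection{The Optimal Rate}
We prove~\eqref{eq:rate} for the approximations $F_n$ of Subsection~\ref{ss:construction}, uniformly in $n$. Let $\Gamma_n$ be the least concave majorant on $J_n$ of $\Phi^*$ and of the chord from $(a_n,c_n)$ to $(b_n,c_+)$. It lies between that chord and the function~\eqref{eq:Gn}. So it is Lipschitz and has the same boundary values as $F_n$. The measure $-\Gamma_n''$ is carried by $\{\Gamma_n=\Phi^*\}$. Put
\[
e=F_n-\Gamma_n,\qquad v=\Gamma_n-\Phi,\qquad\zeta=\sqrt{d_I}.
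\]
Then $e(t)\in H^1_0(J_n)$, $e\geq0$ on $\{\Gamma_n=\Phi^*\}$, and $0\leq v\leq m+u_0$. The weight $\zeta$ is concave and Lipschitz on $J_n$, and
\begin{equation}\label{eq:pointwise}
\abs e\leq\zeta\norm{e_x}_{L^2}.
\end{equation}
Below, integrals and norms are over $J_n$, and $\mu_t$ is the measure in~\eqref{eq:defect} for $F_n$.

\emph{Step 1: a weighted $L^1$ bound.} Use Lemma~\ref{lem:entropy} with $G=\Gamma_n$, the weight $\zeta$, and $\sigma(s)=-\min\{s_-/\delta,1\}$, where $s_-=\max\{-s,0\}$. With $\Sigma(s)=\int_0^s\sigma\geq0$,
\[
\int\partial_xF_n\,\partial_x(\zeta\sigma(e))=\int\zeta\sigma(e)\,d(-\Gamma_n'')+\int\zeta\sigma'(e)e_x^2+\int\Sigma(e)\,d(-\zeta'').
\]
The first term on the right vanishes and the other two are nonnegative. So $\mc J(t)\leq\mc J(0)$. Letting $\delta\downarrow0$, monotone convergence gives, for a.e.\ $t$,
\begin{equation}\label{eq:L1}
\int\zeta\log_+\frac v{u_n(t)}\,d\nu+\int_{\{\Gamma_n>\Phi^*\}}\zeta\,d\mu_t\leq\int\zeta\log\Bigl(1+\frac m{u_0}\Bigr)d\nu.
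\end{equation}

\emph{Step 2: decay of the relative entropy.} Define
\begin{align*}
\mc H(t)&=\int\eta(u_n(t),v)\,d\nu+\int(\Gamma_n-\Phi^*)\,d\mu_t,\\
S(t)&=\int\partial_xF_n\,e_x=\norm{e_x}_{L^2}^2+\int e\,d(-\Gamma_n'')\geq\norm{e_x}_{L^2}^2.
\end{align*}
Lemma~\ref{lem:entropy} with $\sigma(s)=s$ and weight $1$ gives $\mc H(t)+\int_s^tS\leq\mc H(s)$ for a.e.\ $s<t$. We have $u_n-v=e$, and $\Gamma_n-\Phi^*=\abs e$ on $\supp\mu_t$. So~\eqref{eq:eta}, \eqref{eq:pointwise} and~\eqref{eq:L1} yield
\[
\mc H\leq\Lambda\norm{e_x}_{L^2}\leq\Lambda S^{1/2}.
\]
Thus $\mc H$ agrees a.e.\ with a nonincreasing function satisfying $\mc H'\leq-\mc H^2/\Lambda^2$. It follows that $\mc H(t)\leq\Lambda^2/t$.

\emph{Step 3: decay of the energy.} By Proposition~\ref{prop:dirichlet}, the quantity
\[
\mc E(t)=\norm{\partial_xF_n}_{L^2}^2-\norm{\Gamma_n'}_{L^2}^2=\norm{e_x}_{L^2}^2+2\int e\,d(-\Gamma_n'')
\]
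is nonincreasing. It satisfies $\norm{e_x}_{L^2}^2\leq\mc E\leq2S$. Therefore, for a.e.\ $t$,
\[
\frac t2\,\mc E(t)\leq2\int_{t/2}^tS\leq2\mc H(t/2)\leq\frac{4\Lambda^2}t.
\]
Hence $\norm{e_x(t)}_{L^2}\leq3\Lambda/t$. By the interior continuity of $F_n$ and lower semicontinuity of the norm, this holds for every $t>0$.

\emph{Step 4: the limit.} By~\eqref{eq:pointwise}, $\abs{F_n(t)-\Gamma_n}\leq3\Lambda\sqrt{d_I}/t$. Letting $n\to\infty$ along the subsequence of the construction,
\[
\limsup_n\abs{\Gamma_n-\Gamma}\leq\abs{F(t)-\Gamma}+3\Lambda\sqrt{d_I}/t.
\]
The right side tends to zero as $t\to\infty$, so $\Gamma_n\to\Gamma$ in $I$. Both bounds in~\eqref{eq:rate} now pass to the limit, the first by weak lower semicontinuity.

\subsection{Special Solutions}\label{ss:special}
The first example shows that the rate is optimal. It is one of the separable solutions of~\cite[Subsection~4.3]{PGH}. Let $I\Subset\Omega$, and let $u_0$ solve $-\rho u_0''=1$ in $I$ with zero boundary values and vanish outside $I$. Take $f_0=(C+u_0')\mathbf 1_I$ with $C\geq\norm{u_0'}_{L^\infty(I)}$. Then $\Phi$ is affine on $I$ and $\Lambda<\infty$. The function $u=u_0/(1+t)$ satisfies
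\[
\rho w_{xx}=-\log(1+t)=\log(u/u_0)\quad\text{in }I,
\]
so it is the canonical solution. Here $u_\infty=0$ and
\[
\norm{f(t)-f_\infty}_{L^2(I)}=\frac{\norm{u_0'}_{L^2(I)}}{1+t}.
\]
This completes the proof of Theorem~\ref{thm:relaxation}.

\medskip\noindent
The second example shows that nonnegativity and the conservation laws do not determine the solution. Let $f_0\geq0$ be smooth, compactly supported, and strictly increasing on $[1,3]$. Let $u_0$ be smooth, positive exactly on $(1,2)\cup(2,3)$, and equal to $(x-2)^2$ near $x=2$. The core is $(1,3)$. Since $F_0$ is strictly convex there, $\Gamma$ is its chord, and the canonical solution satisfies $u(t,2)\to\Gamma(2)-F_0(2)>0$.

Now take the canonical solutions for the data $(f_0,u_0\mathbf 1_{(1,2)})$ and $(f_0,u_0\mathbf 1_{(2,3)})$. Let $\tilde u$ be the sum of their wave components, and let $\tilde f=f_0+\partial_x(\tilde u-u_0)$. This pair is nonnegative, attains the data $(f_0,u_0)$, solves~\eqref{eq:system} in the sense of Theorem~\ref{thm:system}(i), and conserves mass, momentum and energy. However, $\tilde u(t,2)=0$ for all $t$. By Theorem~\ref{thm:system}(iii), it is the canonical solution, and not this one, that is obtained in the limit of vanishing wave noise.

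\end{document}
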